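# Energy bounds for compact shell solitons in K field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two scale invariant K field theories of Adam, Klimas, Sánchez-Guillén and Wereszczyński are studied without any symmetry ansatz. In 4+1 dimensions, an energy bound is proved for the torsion charge in $\pi_4(S^3)\simeq\mathbb Z_2$. The infimum of the energy in the nontrivial class is of order $\min(\lambda^{3/4},\lambda^{1/2})$ for all values of the coupling $\lambda$. As $\lambda\to0$, its ratio to the energy of the simplest spherical shell tends to one. At strong coupling the optimal order is reached by cone-shaped configurations, and the spherical shell of Hopf index $n^2$ is a saddle whenever $\lambda n^2\ge9$. In 3+1 dimensions, the shells are shown to be absolute minima. They belong to an infinite-dimensional family, which fills every convex ring whose conformal capacity takes a quantized value.

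## 1. Introduction

Solitons with compact support arise in scalar theories with V-shaped potentials [1] and in theories with a non-standard kinetic term (K fields) [2]. Higher-dimensional examples of the second type were constructed in [3], where a K field is coupled to a Skyrme term with target $S^2$. The solutions are spherical shells. They have the topology of suspended Hopf maps in 4+1 dimensions and of maps $S^3\to S^3$ in 3+1 dimensions. Only radial linear stability was addressed in [3]. It was also noted there that the four-dimensional energy formula gives no bound in terms of the Hopf index, because the true charge takes values in $\mathbb Z_2$.

For the integer Hopf index the theory is well developed. Besides the Vakulenko–Kapitansky bound [4], a sharp bound is known for the Skyrme term on the round $S^3$ [5,6], and its conformally invariant version was recently proved in [7]. These results do not apply directly to a four-dimensional field, whose level sets may have any shape and topology. Much less is known for the $\mathbb Z_2$ charge, which has no integral formula of the usual kind. The suspended Hopf instanton of [8] was shown to be minimal among equivariant maps only. Guth [9] studied which $k$-dilations can be small in this class, but these are supremum norms, and they are not controlled by the energy considered here.

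In this letter we determine the order of the least energy in the $\mathbb Z_2$ sector for every coupling, together with its exact leading term at weak coupling. We are not aware of an earlier result of either kind. Section 2 contains the proof and shows that the spherical shells become unstable at strong coupling. In Section 3 we treat the three-dimensional model, where a Bogomolny argument of the type used in [10] applies and leads to non-spherical minimizers.

## 2. 4-dimensional compactons

Let $\mathbf m$ be the unit vector corresponding to the complex field $u$ of [3], and let $F=\mathbf m^*\omega$, where $\omega$ is the area form of the unit $S^2$. With $|F|^2=\frac12F_{ij}F_{ij}$, the static energy of the model is

$$
E=\int d^4x\left(|\nabla\xi|^4+\frac\lambda4(1-\xi^2)^2|F|^2\right). \tag{1}
$$

It is conformally invariant, so the fields may be regarded as living on $S^4$. Truncating $\xi$ to $[-1,1]$ does not increase $E$. By a *configuration* we mean a continuous map

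$$
U=\left(\sin\tfrac{\pi\xi}2,\ \cos\tfrac{\pi\xi}2\ \mathbf m\right):S^4\to S^3
$$

such that $\xi$ and $\mathbf m$ are locally Lipschitz on the set $|\xi|<1$, over which (1) is integrated. Let $E_*(\lambda)$ be the infimum of $E$ over the homotopically nontrivial configurations. Such a map is onto, so we may assume $\xi(\infty)=1$.

Put $x=\ln r$ and use the conformally equivalent metric

$$
dx^2+\frac{dz^2}{4z(1-z)}+(1-z)\,d\phi_1^2+z\,d\phi_2^2 ,\qquad z\in[0,1].
$$

The shells of [3] have $m_3=2z-1$, and the azimuth of $\mathbf m$ is $n(\phi_1+\phi_2)$, so that $|F|=4|n|$. Their profile is $\xi=\sin\alpha x$ for $|\alpha x|\le\pi/2$ and $\xi=\pm1$ outside. They are nontrivial for odd $n$, and direct integration gives

$$
E_n=3\pi^3\alpha^3,\qquad \alpha^4=\tfrac43\lambda n^2 . \tag{2}
$$

(This corrects the numerical prefactor printed in [3].)

Our main result is that *for all $\lambda>0$,*

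$$
c\,\min(\lambda^{3/4},\lambda^{1/2})\le E_*(\lambda)\le C\,\min(\lambda^{3/4},\lambda^{1/2}), \tag{3}
$$

*and that*

$$
\lim_{\lambda\to0}\frac{E_*(\lambda)}{E_1(\lambda)}=1 . \tag{4}
$$

Here and below, $c$ and $C$ denote positive absolute constants, which may change from line to line.

### 2.1 Layers and their topology

Take a nontrivial configuration and an interval $[t-\delta,t+\delta]\subset(-1,1)$. Let $w$ be the function $(\xi-t)/\delta$, truncated to $[-1,1]$. It is Lipschitz and equals $1$ outside a bounded set. We call $(w,\mathbf m)$ a *layer* and put

$$
G=\{|w|<1\},\qquad A=\int|\nabla w|^4,\qquad B=\int_G|F|^2 .
$$

Replacing $\xi$ by $w$ composes $U$ with a degree one map of $S^3$, so the class remains nontrivial. By mollification, which changes $B$ arbitrarily little, we may assume that $\mathbf m$ is smooth near $\bar G$.

The lower bounds will follow from two inequalities for layers. First, *for each $\epsilon>0$ there is $A_\epsilon>0$ such that*

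$$
A^{1/4}B^{3/4}\ge32\pi^2(1-\epsilon)\qquad\text{if }A\le A_\epsilon . \tag{5}
$$

Second, *there is an absolute constant $c_0>0$ such that every layer obeys*

$$
(A+1)B\ge c_0 . \tag{6}
$$

Their proofs use three ingredients.

*Hopf index.* On a topological three-sphere $S\subset G$, write $F=da$. The Hopf index is $Q(S)=(16\pi^2)^{-1}\int_S a\wedge F$. The nonzero eigenvalues of curl on the unit $S^3$ have modulus at least $2$. A round sphere of radius $r$ therefore satisfies the known bound [5,6]

$$
r\int_S|F|^2\ge32\pi^2|Q(S)| . \tag{7}
$$

The boundary of a cube $T$ is bi-Lipschitz to a round sphere. The Sobolev inequality $\|a\|_3\le C\|F\|_{3/2}$, valid in Coulomb gauge, then gives

$$
|Q(\partial T)|\le C\Big(\int_{\partial T}|F|^{3/2}\Big)^{4/3}. \tag{8}
$$

*Parity.* We use the following facts from the Pontryagin construction [11]. A framed link in $\mathbb R^4$ has a parity in $\mathbb Z_2$, which is additive over components and invariant under framed cobordism. The class of a map $S^4\to S^3$ is the parity of any regular preimage. If a link is framed within a hyperplane, and the normal is added to the frame, its parity is its self-linking number modulo 2.

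Extend $\mathbf m$ from a neighbourhood of $\bar G$ to a smooth map $V:S^4\to\mathbb R^3$, with $0$ as a regular value and $V(\infty)\ne0$. The map $(w,V)$ is linearly homotopic in $\mathbb R^4\setminus\{0\}$ to the map defined by the layer. Hence the framed links $Z_\pm=V^{-1}(0)\cap\{w=\pm1\}$ are both odd. Mark one point on each of their odd components. This gives two sets $P_\pm\subset\{w=\pm1\}$ of odd cardinality, and we put $P=P_+\cup P_-$.

Let $\Omega$ be a bounded polyhedral region with $\partial\Omega\subset G$. Take a generic $y\in S^2$ such that the link $\gamma_y=\mathbf m^{-1}(y)\cap\partial\Omega$ avoids the edges of $\partial\Omega$. The surface $\{V\in[0,\infty)y\}\cap\Omega$ provides a framed cobordism from $V^{-1}(0)\cap\Omega$ to $\gamma_y$. Therefore

$$
\text{parity}(\gamma_y)\equiv\#(P\cap\Omega)\pmod 2 . \tag{9}
$$

For a box $T$ with $\partial T\subset G$, the same argument applies after rounding off the edges, and gives

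$$
Q(\partial T)\equiv\#(P\cap T)\pmod2 . \tag{10}
$$

*Subdivision.* Start from a cube containing the closure of $\{w\neq1\}$ in its interior. Subdivide it repeatedly into boxes whose walls avoid $P$. In both subdivisions used below, each box $T$ touches the boundary of its parent $\hat T$, and the diameters tend uniformly to zero. Stop at a generation in which $w$ oscillates by less than $1/2$ on every box.

Put $s(T)=1$ if $w<0$ at the corner of $T$ with the smallest coordinates, and $s(T)=0$ otherwise. Let $\Omega_0$ be the union of the last-generation boxes with $s=1$. Then $\partial\Omega_0\subset G$ and $P\cap\Omega_0=P_-$.

Call $T$ a *switch* if $s(T)\ne s(\hat T)$. The initial cube has $s=0$, so telescoping gives, away from the walls,

$$
1_{\Omega_0}\equiv\sum_{T\text{ switch}}1_T\pmod 2 . \tag{11}
$$

For a switch, $w$ vanishes somewhere on the connected set $\partial T\cup\partial\hat T$. Thus

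$$
\sup_{\partial T}|w|\le\operatorname{osc}_{\partial T}w+\operatorname{osc}_{\partial\hat T}w . \tag{12}
$$

### 2.2 Weak coupling

Let us prove (5). We first find a box with odd Hopf index on whose boundary $w$ is almost zero. We then estimate the energy on each side of it.

Cut each box in two, perpendicularly to its longest side, of length $\ell$. By Chebyshev's inequality, the wall can be placed in the middle third so that

$$
\ell\int_{\rm wall}|\nabla w|^4\le7A,\qquad \ell\int_{{\rm wall}\cap G}|F|^2\le7B .
$$

All side ratios remain at most 3. Every face of a box lies in the initial boundary or in a wall cut from an ancestor. Hence every box $T$ with longest side $\ell$ satisfies

$$
\ell\int_{\partial T}|\nabla w|^4\le56A,\qquad \ell\int_{\partial T\cap G}|F|^2\le56B . \tag{13}
$$

Morrey's inequality on the three-dimensional faces gives $\operatorname{osc}_{\partial T}w\le CA^{1/4}$.

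Since $\#P_-$ is odd, (11) shows that some switch $T$ contains an odd number of points of $P$. By (12), $|w|\le CA^{1/4}$ on $\partial T$. For small $A$ it follows that $\partial T\subset G$, and $Q(\partial T)$ is odd by (10).

Center $T$ at the origin and scale to $\ell=1$. Let $D_1=T$, and let $D_2$ be the image of its exterior under inversion. Both domains are star-shaped, and their radial functions are uniformly Lipschitz and uniformly bounded above and below. Their contributions to $A$ and $B$ satisfy $A_1+A_2=A$ and $B_1+B_2=B$.

Fix $0<\eta<1/2$ and let $D=D_i$. Continue $w$ and $\mathbf m$ outside $D$ so that they are constant along rays. By (13), the two integrals over $(1+\eta)D$ are at most

$$
A_i'=A_i+C\eta A,\qquad B_i'=B_i+C\eta B .
$$

On $2D\setminus D$ we have $|w|\le CA^{1/4}$, so the Poincaré inequality gives $\|w\|_{W^{1,4}(2D)}\le CA^{1/4}$. Choose $r_1=c\eta$ so that every ball of radius at most $r_1$ meeting $\bar D$ lies in $(1+\eta)D$.

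Let $K=\{|w|=1\}\cap\bar D$. For $p\in K$, let $\bar w(r)$ be the mean of $w$ on the sphere of radius $r$ about $p$. By the trace inequality, $|\bar w(r_1)|\le\eta$ once $A$ is small enough, depending on $\eta$. Hölder's inequality in the variable $\ln r$ gives

$$
|\bar w(r)-\bar w(r')|\le\Big(\frac1{2\pi^2}\int_{\rm annulus}|\nabla w|^4\Big)^{1/4}\Big|\ln\frac r{r'}\Big|^{3/4}. \tag{14}
$$

Define $L$ and $r_0$ by

$$
(A_i'/2\pi^2)^{1/4}L^{3/4}=1-2\eta,\qquad r_0=r_1e^{-L}. \tag{15}
$$

Then $|\bar w(r_0)|\le1-\eta$, whereas $|\bar w(0)|=1$. Consequently, there is a radius $r_p\le r_0$ with

$$
\int_{|X-p|<r_p}|\nabla w|^4\ge c\,\eta^4\,r_p/r_0 .
$$

Otherwise, summing (14) over dyadic annuli would give $|\bar w(0)-\bar w(r_0)|<\eta$.

By the Vitali covering lemma, the compact set $K$ is covered by finitely many open balls, centered in $K$, whose radii add up to at most $CA_i'\eta^{-4}r_0$. For small $A$, this sum is at most $r_0$.

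We now use the ball construction of Jerrard and Sandier [12]. Whenever two closed balls meet, replace them by a ball that contains both and whose radius is the sum of their radii. Once the balls are disjoint, let all radii grow at unit logarithmic rate, merging again upon contact. During a time $L$ the total radius stays at most $r_1$, so the balls remain in $(1+\eta)D$.

The field $\mathbf m$ is defined outside the balls. The Hopf indices of their boundaries therefore add up to $Q(\partial D)\ne0$, and at each time at least one sphere has nonzero index. The annuli swept out are disjoint, so (7) yields

$$
B_i'\ge32\pi^2L .
$$

Together with (15), this gives $A_i'^{1/4}B_i'^{3/4}\ge16\pi^2(1-2\eta)$. Adding the two sides of the box and using Hölder's inequality, we obtain

$$
(1+2C\eta)A^{1/4}B^{3/4}\ge32\pi^2(1-2\eta).
$$

Since $\eta$ is arbitrary, (5) follows.

### 2.3 Strong coupling

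Let us now prove (6). Assume that $(A+1)B<c_0$. For small $c_0$ we shall construct a hypersurface that encloses an odd number of points of $P$, but consists of flat pieces carrying no self-linking. This will contradict (9).

*Choice of a grid.* Suppose that the closure of $\{w\ne1\}$ lies in $(0,R)^4$. Subdivide the cube $v+[-R,R]^4$ dyadically, with $v$ chosen uniformly at random in $[0,R]^4$. We consider the faces of all the lattices $v+\ell\mathbb Z^4$, where $\ell=R,R/2,\dots$

Let $g\ge0$ be a function, $0<q<4$ and $\tau>0$. For a $k$-dimensional face $f$ of side $\ell$, put

$$
e(f)=\ell^{q-k}\int_f g\,1_{\{\ell^qg>\tau\}},\qquad\text{so that}\qquad \ell^{q-k}\int_fg\le\tau+e(f).
$$

Averaging over $v$ and summing a geometric series in $\ell$ gives

$$
\Big\langle\sum_fe(f)\Big\rangle=\binom4k\int g\sum_{\ell:\ \ell^qg>\tau}\ell^{q-4}\le C_q\,\tau^{1-4/q}\int g^{4/q}. \tag{16}
$$

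We apply this three times.

| $g$ | $q$ | $k$ | $\tau$ | bound in (16) |
|---|---|---|---|---|
| $\lvert\nabla w\rvert^{7/2}$ | $7/2$ | $3$ | $\tau_1$ | $C\tau_1^{-1/7}A$ |
| $\lvert F\rvert^{3/2}1_G$ | $3$ | $3$ | $\tau_2$ | $C\tau_2^{-1/3}B$ |
| $\lvert F\rvert 1_G$ | $2$ | $2$ | $\sqrt{c_0}/(A+1)$ | $C\sqrt{c_0}$ |

The absolute constant $\tau_1$ is chosen so that Morrey's inequality gives $\operatorname{osc}_{\partial T}w<1/2$ whenever all eight faces of $T$ have $e\le\tau_1$. The constant $\tau_2$ is small and absolute, and $c_0$ is chosen after it.

By Markov's inequality, there is a shift $v$, with walls avoiding $P$, for which each of the three sums is at most four times its bound. This grid has the following properties.

- (i) At most $CA$ cubes, counting all sizes, have $\operatorname{osc}_{\partial T}w\ge1/2$.
- (ii) Every three-dimensional face satisfies $\int_{f\cap G}|F|^{3/2}\le2\tau_2$. Indeed, $B<c_0$ makes the second sum smaller than $\tau_2$.
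- (iii) On any union of $M$ two-dimensional faces, the integral of $|F|1_G$ is at most $\sqrt{c_0}\,\big(M/(A+1)+C\big)$.

*The hypersurface.* If a switch has $\partial T\subset G$, then $Q(\partial T)=0$ by (8) and (ii). By (10), it contains an even number of points of $P$. Every other switch is, by (12), a cube counted in (i) or a child of one. Hence there are only $J\le CA$ of these other switches.

Let $\Omega$ be their sum modulo 2. By (11), $\Omega$ differs from $\Omega_0$ by switches of the first kind. Therefore

$$
\partial\Omega\subset G,\qquad \#(P\cap\Omega)\text{ is odd}. \tag{17}
$$

Moreover, $\partial\Omega$ is a sum modulo 2 of $8J$ faces.

We split $\partial\Omega$ into *cells*, as in the box decompositions of [13]. A cell is a three-dimensional face, or the closure of such a face with one smaller dyadic face removed.

Suppose that $j$ of the $8J$ faces lie in a given hyperplane. Any two of them are nested or have disjoint interiors. Add the smallest common ancestor of each pair, when one exists. The enlarged family has at most $2j$ members and is closed under this operation. Each of the eight children of a member therefore contains at most one maximal member. Removing it, if present, leaves a cell or nothing. These cells tile the union of the family, and the sum modulo 2 is constant on each of them.

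It follows that $\partial\Omega$ is a union of at most $128J$ cells with disjoint relative interiors. Each cell is homeomorphic to a ball or to $S^2\times[0,1]$.

Let $X$ be the part in $G$ of all two-dimensional faces of the $J$ cubes and of the faces defining the cells. It contains the edges of $\partial\Omega$ and the boundaries of all cells. By (iii), $\mathbf m(X)$ has area at most $C\sqrt{c_0}$, which is less than $2\pi$ for small $c_0$. Hence the set $\mathcal Y$ of generic values outside $\mathbf m(X)$ has area at least $2\pi$.

*Self-linking in a cell.* Let $W$ be a cell, and take distinct $y,y'\in\mathcal Y$. The boundary spheres of $W$ are mapped into $S^2\setminus\{y,y'\}$, which has $\pi_2=0$. So $\mathbf m|_W$ extends to the compactified hyperplane without new preimages of $y$ or $y'$.

The Hopf index of this extension equals the self-linking number of $\gamma_y\cap W$. It also equals the self-linking number of $\gamma_{y'}\cap W$, and the linking number of the two links. It is therefore an integer $h(W)$ independent of $y$ and $y'$.

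Average the Gauss linking integral over $\mathcal Y\times\mathcal Y$, as in [14]. The coarea formula, the Hardy–Littlewood–Sobolev inequality and (ii) give

$$
(2\pi)^2|h(W)|\le\frac1{4\pi}\int_W\!\int_W\frac{|F(p)||F(p')|}{|p-p'|^2}\le C\Big(\int_W|F|^{3/2}\Big)^{4/3}\le C\tau_2^{4/3}.
$$

For small $\tau_2$, this forces $h(W)=0$ in every cell. Thus $\gamma_y$ is even for $y\in\mathcal Y$, contradicting (9) and (17). This proves (6).

### 2.4 The energy bound and cone-shaped configurations

To obtain (4), it suffices to consider nontrivial configurations with $E\le E_1(\lambda)$. Fix $\epsilon>0$ and finitely many adjacent intervals $[t_j-\delta,t_j+\delta]$ covering $[-1+2\delta,1-2\delta]$, where $1/\delta$ is an integer. Let $s_j$ be the minimum of $(1-\xi^2)^2$ on the $j$-th interval.

The corresponding layers have $A_j\le\delta^{-4}E_1$, so (5) applies to all of them for small $\lambda$. Young's inequality in the form $a+b\ge4\cdot3^{-3/4}a^{1/4}b^{3/4}$ gives

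$$
E\ge\sum_j\Big(\delta^4A_j+\frac\lambda4s_jB_j\Big)\ge128\pi^2(1-\epsilon)\Big(\frac\lambda{12}\Big)^{3/4}\sum_j\delta\,s_j^{3/4}.
$$

As $\delta\to0$, the last sum tends to $\frac12\int_{-1}^1(1-t^2)^{3/2}dt=3\pi/16$. Since $24\pi^3(\lambda/12)^{3/4}=E_1$ and $E_*\le E_1$, we obtain (4).

Next, take the layer with $t=0$ and $\delta=1/2$. By (6),

$$
E+\frac1{16}\ge\frac{A+1}{16}+\frac{9\lambda}{64}B\ge\frac3{16}\sqrt{c_0\lambda}.
$$

This estimate, the limit (4) and the monotonicity of $E_*$ in $\lambda$ prove the lower bound in (3).

For the upper bound at strong coupling, we exchange the roles of $x$ and $z$ in the shell. The purpose is to keep the preimage circles short compared with the transverse size of the configuration, as in the constructions of [9].

Let $\chi(x)=1$ for $|x|\le M$, and let it decrease linearly to zero at $|x|=M+1$. Put

$$
\xi=1-2\chi(x)(1-z),\qquad m_3=x/M\quad(|x|\le M),
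$$

with azimuth $\phi_1+\phi_2$, and take $\mathbf m$ constant on each side of $|x|\le M$. Smoothing $m_3$ near $x=\pm M$ makes $\mathbf m$ locally Lipschitz at arbitrarily small cost. The azimuth is singular only at $z=0,1$, where $\xi=\mp1$ for $|x|\le M$.

In $\mathbb R^4$, the level sets of $\xi$ are truncated cones over tori, closed off at both ends. The preimage of the point $\xi=m_3=0$ with zero azimuth is the circle $x=0$, $z=1/2$, $\phi_1+\phi_2=0$. It is also a regular preimage for the $n=1$ shell, and the two framings differ by a constant matrix. The configuration is therefore nontrivial.

For $|x|\le M$ we have $|\nabla\xi|^2=16z(1-z)$ and $|F|^2=1/(M^2z(1-z))$. The angular measure is $2\pi^2dz$. In each end region $F=0$, and the gradient term contributes

$$
2\pi^2\left(\frac{16}5+\frac{128}{60}+\frac{256}{150}\right)=\frac{352}{25}\pi^2 .
$$

Thus

$$
E=\pi^2\Big(\frac{512}{15}M+\frac{8\lambda}{3M}+\frac{704}{25}\Big).
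$$

Optimizing over $M$ gives

$$
E_*(\lambda)\le\pi^2\Big(128\sqrt{\lambda/45}+29\Big). \tag{18}
$$

Together with $E_*\le E_1$, this completes the proof of (3).

### 2.5 Instability of the spherical shells

The right-hand side of (18) is below $E_1$ for $\lambda\ge25$. In fact, the shells fail to be even local minima at a smaller coupling: *the shell with Hopf index $n^2$ has a negative second variation whenever $\lambda n^2\ge9$.*

The shell is invariant along the Hopf fibres, so we may work on $\mathbb R\times S^2$, where the sphere has radius $1/2$. Let $Y$ be a first spherical harmonic, normalized so that the angular means are $\langle Y^2\rangle=1$ and $\langle|\nabla Y|^2\rangle=8$. Let $\Phi_s$ be the flow of $-\nabla Y/8$. Its Jacobian is $j=1+sY+O(s^2)$, and the mean of $j$ is exactly one. Consider the deformation

$$
\xi_\varepsilon=\xi(x+\varepsilon Y/\alpha),\qquad \mathbf m_\varepsilon=\mathbf m\circ\Phi_{\varepsilon\beta(\alpha x)} .
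$$

For it,

$$
|F|^2=16n^2\left(j^2+\frac{\varepsilon^2\alpha^2\beta'^2|\nabla Y|^2}{64}\right)+O(\varepsilon^3).
$$

Use $\theta=\alpha x+\varepsilon Y$ as the integration variable. Then $\xi_\varepsilon=\sin\theta$ and $|\nabla\xi_\varepsilon|^2=\cos^2\theta\,(\alpha^2+\varepsilon^2|\nabla Y|^2)$. At fixed $\theta$, we have $\langle j^2\rangle=1+\varepsilon^2(\beta^2-2\beta')+O(\varepsilon^3)$. With $\kappa=8/\alpha^2$, the change of energy is

$$
E-E_n=2\pi^2\alpha^3\varepsilon^2\int_{-\pi/2}^{\pi/2}\cos^4\theta\Big[2\kappa+3\beta^2-6\beta'+\frac{3\beta'^2}\kappa\Big]d\theta+O(\varepsilon^3).
$$

Choose $\beta=\beta_0\sin\theta$. With respect to the weight $\cos^4\theta$, the mean of $\sin^2\theta$ is $1/6$ and the mean of $\cos\theta$ is $\mu=128/(45\pi)$. The mean of the bracket is therefore

$$
2\kappa+\frac{\kappa+5}{2\kappa}\beta_0^2-6\mu\beta_0 .
$$

Its minimum over $\beta_0$ is $2\kappa\,[1-9\mu^2/(\kappa+5)]$, which is negative for $\kappa<9\mu^2-5\approx2.378$. For $\lambda n^2\ge9$ we have $\kappa=\sqrt{48/(\lambda n^2)}<2.31$, and the claim follows.

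*Remark:* For every fixed $\lambda$, all but finitely many of the exact solutions of [3] are thus saddles. The unstable mode is not radial and preserves the Hopf index, so it does not contradict the radial stability stated there.

## 3. 3-dimensional compactons

The three-dimensional model of [3], with both terms taken with positive sign, is obtained by raising each term of (1) to the power $3/4$. We define configurations as before, now as maps $S^3\to S^3$ of degree $N$.

Write $\xi=\sin\theta$ with $|\theta|\le\pi/2$, and let $\mathbf b$ be the divergence-free vector field dual to $F$. Then

$$
E=\int d^3x\,\cos^3\theta\left(|\nabla\theta|^3+2(k|\mathbf b|)^{3/2}\right),\qquad k=2^{-5/3}\lambda^{1/2}.
$$

With a suitable choice of orientation, the degree formula reads

$$
\int\varphi(\theta)\,\nabla\theta\cdot\mathbf b=4\pi N\int\varphi\,d\theta \tag{19}
$$

for continuous $\varphi$ with compact support in $(-\pi/2,\pi/2)$. We use the inequality $a^3+2b^{3/2}\ge3ab$, which is an equality only for $b=a^2$, and let $\varphi$ increase to $\cos^3\theta$. This gives

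$$
E\ge16\pi k|N| . \tag{20}
$$

For $N>0$, equality holds if and only if

$$
k\,\mathbf b=|\nabla\theta|\,\nabla\theta\qquad\text{on }\{|\xi|<1\}. \tag{21}
$$

Negative degrees follow by reflection. The analogous bound for a quadratic kinetic term was given in [10].

The spherical shells $\theta=\alpha\ln r$, $u=\tan(\vartheta/2)e^{iN\phi}$ satisfy (21) with $\alpha^2=kN$, and are therefore absolute minima. (The factor $2^{-2/3}$ in the value of $\alpha$ in [3] should read $2^{-5/6}$.)

Let us determine which other shapes occur. Taking the divergence of (21) eliminates $\mathbf m$:

$$
\nabla\cdot\left(|\nabla\theta|\nabla\theta\right)=0 .
$$

Further, (19) and (21) give $\int|\nabla\theta|^3=4\pi^2kN$. Thus $\theta/\pi$ is the extremal potential for the conformal capacity of the two vacuum regions. This capacity is the infimum of $\int|\nabla\psi|^3$ over functions with a unit potential difference between them. Every solution of (21) therefore satisfies

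$$
\operatorname{cap}=\frac{4k}\pi N . \tag{22}
$$

For convex shells, this is the only restriction. *Let $K$ and $K'$ be convex bodies, with $K$ in the interior of $K'$. A solution of (21) of degree $N$ whose set $\{|\xi|<1\}$ is the open ring between them exists if and only if the ring satisfies (22).*

To prove sufficiency, let $\theta$ be the 3-harmonic function in the ring with boundary values $\mp\pi/2$. By the theorem of Lewis [15], it is continuous up to the boundary. It is also real analytic in the ring, with non-vanishing gradient and convex level surfaces. Define $\mathbf b$ by (21). This field is divergence-free, and by (22) its flux through each level surface is $4\pi N$.

On the sphere $\Sigma=\{\theta=0\}$, the flux density is an area form. By Moser's theorem [16], two area forms with the same integral are related by a diffeomorphism. Hence this form equals $N\Psi^*\omega$ for some diffeomorphism $\Psi:\Sigma\to S^2$. Compose $\Psi$ with the Lipschitz map $(\vartheta,\phi)\mapsto(\vartheta,N\phi)$, and extend the result to a field $\mathbf m$ that is constant along the gradient lines of $\theta$.

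The form $\mathbf m^*\omega$ and the flux form of $\mathbf b$ are both closed and both annihilate $\mathbf b$. They are therefore invariant under its flow. Since they agree on $\Sigma$, they agree throughout the ring. Thus (21) holds, and the configuration has degree $N$ and saturates (20).

*Remark:* Take any two convex bodies $K$ and $K'$ containing the origin in their interiors. As $s$ increases from the value at which $sK'$ just contains $K$, the capacity of the ring between $K$ and $sK'$ decreases continuously from infinity to zero [17]. So (22) can be met for every $N\ge1$. The shapes of the inner and outer boundaries may therefore be prescribed independently, and only their relative size is fixed by the charge.

## 4. Discussion

The two families of shells found in [3] behave differently once non-radial configurations are admitted. In three dimensions they minimize the energy for every charge and coupling, and spherical symmetry plays no special role. In four dimensions the $\mathbb Z_2$ charge enforces the bound (3), although the Hopf index is not a topological invariant of the full field. The simplest shell gives the exact leading term of the least energy at weak coupling. At strong coupling it is unstable, and the least energy grows with exponent $1/2$ instead of $3/4$.

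Some questions remain open. Equation (4) is asymptotic, and we have not shown that the shell is an exact minimizer at any fixed $\lambda>0$. The condition $\lambda n^2\ge9$ is sufficient for a negative mode, but it is not the exact threshold. The cone-shaped fields are trial configurations of optimal order. We do not know the best constant at strong coupling, or whether the infimum is attained there.
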